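\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\title[Sharp thresholds for bent partitions]
{Sharp Thresholds for the Difference Structure\\
and Prime-Power Depth of Bent Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Partition $\F_p^n$ into $K=pm$ nonempty cells, $m\ge2$, and let $\beta$ be the
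proportion of balanced assignments of the cells to $\F_p$ that give bent
functions.  Wu proved that $\beta=1$ makes the cells a partitioned difference
family of index $p^n/K$, so that $K$ is a power of $p$.  We determine how far
this hypothesis can be weakened.  For all parameters, $\beta\ge5/6$ suffices.
The exact threshold for the difference property is $1-\frac{m-1}{K-1}$ when
$p\le3$, and $\frac{m-1}{K-1}$ when $p\ge5$ and $K$ exceeds an absolute
constant.  Above it, every balanced assignment is bent.  For $p=2$, and for
all but finitely many pairs $(p,K)$ with $p$ odd, the condition
$\beta>m^p/\binom Kp$ forces $K=p^t$ with $t\le n/2$.  This bound is
exponentially small in $p$, and it cannot be lowered for any $K$ that is not a
power of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, put $V=\F_p^n$, and let $L:V\to I$ label a partition
\[
  V=\bigsqcup_{i\in I}A_i
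\]
into $K=pm$ nonempty cells.  A map $c:I\to\F_p$ that takes each value $m$
times gives a balanced coarsening $c\circ L$.  Anbar and
Meidl~\cite{AM} call the partition bent, of depth $K$, when all of these
coarsenings are bent functions.

They asked whether the depth must be a power of $p$; see also the
survey~\cite{Survey}.  Wang, Wei, and Fu proved this when the coarsenings
share a regularity type~\cite{WWF}, and Wang, Wei, Fu, Li, and Li treated
symmetric cells~\cite{Plateaued}.  Wu~\cite[Theorem~4.1]{Wu} settled the
question by showing that every bent partition satisfies
\begin{equation}\label{eq:pdf}
  D_h:=\#\{x\in V:L(x+h)=L(x)\}=\frac{p^n}{K}\qquad(h\ne0).
\end{equation}
In other words, the cells form a partitioned difference family (PDF) of index
$p^n/K$, and $L$ is zero-difference balanced.  Since then, weakly regular bent
partitions have been characterized~\cite{WRBP}, and further normal bent
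partitions have been constructed~\cite{KP}.  In all of this work, every
balanced coarsening is bent.

We drop that assumption.  Let $m\ge2$, and let $\beta$ be the proportion of
balanced maps $c$ for which $c\circ L$ is bent.  Nothing is assumed about the
other coarsenings.  The answer is governed by
\[
  \kappa=\frac{m-1}{K-1}
  \qquad\text{and}\qquad
  \tau=\frac{m^p}{\binom Kp}.
\]
These are the probabilities that a random balanced map gives two fixed labels
the same value, and that it gives $p$ fixed labels distinct values.  As $m$
grows, they tend to $1/p$ and $p!/p^p$.

We prove the following, where $K_0$ is an absolute constant.
\begin{enumerate}[label=(\roman*),leftmargin=*]
  \item For all $p$ and $K$, the inequality $\beta\ge5/6$ implies $\beta=1$
        and~\eqref{eq:pdf}.  For $p\le3$ it is enough that $\beta>1-\kappa$
        (Theorem~\ref{thm:gap}).  For $p\ge5$ and $K\ge K_0$ it is enough that
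        $\beta>\kappa$ (Theorem~\ref{thm:large}).
  \item If $p=2$ or $K\ge K_0$, then $\beta>\tau$ implies $K=p^t$ with
        $t\le n/2$ (Theorem~\ref{thm:depth}).
  \item The thresholds $1-\kappa$ and $\kappa$ for~\eqref{eq:pdf} cannot be
        lowered at any prime-power depth, and the threshold $\tau$ cannot be
        lowered at any other depth (Propositions~\ref{prop:spread}
        and~\ref{prop:ternary}).
\end{enumerate}

Wu's proof averages over all balanced maps, which is not possible when most of
them may fail to be bent.  For (ii) we instead use anticoncentration to find
many cells whose character sums behave as in a bent partition.  A convexity
argument then imposes one linear relation on \emph{all} bent coarsenings, and
a Sperner-type argument counts its solutions.

The relevant pattern of character sums, in which all cells but one agree, was
found for weakly regular bent partitions in~\cite{WWF,WRBP} by exchanging the
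values of two cells.  Our counting lemma adapts the arguments of
Erd\H{o}s~\cite{Erdos} and Lubell~\cite{Lubell}.  We also use Fourier-analytic
Littlewood--Offord estimates and comparison with identically distributed
sums, as in~\cite{Halasz,JK}, random swaps as in~\cite{KST}, and the Moore
matrix of a cyclic extension~\cite{ALR}.  The examples build on Dillon's
spread construction~\cite{Dillon}.  We are not aware of earlier threshold
results for bent partitions.

\section{Definitions}

Throughout, $L:V\to I$ is surjective, $A_i=L^{-1}(i)$, and $|I|=K=pm$ with
$m\ge2$.  (For $m=1$, one bent coarsening already gives~\eqref{eq:pdf}.)  We
call a map $c:I\to\F_p$ a \emph{colouring} and write $c_i=c(i)$.  A
\emph{bent colouring} is a balanced one for which $c\circ L$ is bent.  Unless
stated otherwise, a random colouring is uniform among the balanced ones.
Since $\tau=\prod_{j=1}^{p-1}(p-j)/(p-j/m)$ decreases with $m$, we have
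\begin{equation}\label{eq:sizes}
  e^{-p}<\frac{p!}{p^p}<\tau\le\frac{2^p}{\binom{2p}{p}},
  \qquad\text{and also}\qquad
  \kappa>\frac1{2p}>e^{-p}.
\end{equation}

We always assume $\beta>0$, so $n$ is even if $p=2$.  Put
$\zeta=e^{2\pi i/p}$, $\OO=\Z[\zeta]$, and $\Omega=\{\pm\zeta^a:a\in\F_p\}$.
Let $g=\sum_a\zeta^{a^2}$ for odd $p$, and $g=\sqrt2$ for $p=2$.  Define
\[
  z_i(u)=g^{-n}\sum_{x\in A_i}\zeta^{-u\cdot x},
  \qquad
  W_c(u)=\sum_{i\in I}z_i(u)\zeta^{c_i},
\]
and write $z(u)=(z_i(u))_{i\in I}$.  Note that $p^nz_i(u)\in\OO$.  For
balanced $c$, the value $W_c(u)$ is unchanged if one constant is subtracted
from all entries of $z(u)$.

By definition, $c\circ L$ is bent when $|W_c(u)|=1$ for all $u$.  By the
classical description of the Walsh values of a bent function~\cite{KSW}, we
then have $W_c(u)\in\Omega$.  Parseval's identity reads
\begin{equation}\label{eq:parseval}
  \sum_{u\in V}z_i(u)\overline{z_j(u)}=|A_i|\,\delta_{ij}.
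\end{equation}
For $\lambda\in\F_p^*$, the automorphism
$\sigma_\lambda:\zeta\mapsto\zeta^\lambda$ satisfies
\begin{equation}\label{eq:galois}
  \sigma_\lambda(z_i(u))=\varepsilon_\lambda z_i(\lambda u),
  \qquad
  \sigma_\lambda(W_c(u))=\varepsilon_\lambda W_{\lambda c}(\lambda u),
\end{equation}
with a sign $\varepsilon_\lambda$ independent of $i$, $u$, and $c$.  In
particular, $\lambda c$ is bent whenever $c$ is.

The first lemma is the averaging argument of~\cite{Wu} in Fourier form.

\begin{lemma}[Mean square]\label{lem:mean}
Identity~\eqref{eq:pdf} holds if and only if $\E|W_c(u)|^2=1$ for every $u$.
In particular, it holds when $\beta=1$.
\end{lemma}

\begin{proof}
For $i\ne j$ we have $\E\,\zeta^{c_i-c_j}=-1/(K-1)$.  Hence
\[
  p^n\,\E|W_c(u)|^2=p^n+\sum_{h\ne0}\frac{KD_h-p^n}{K-1}\,\zeta^{-u\cdot h},
\]
and Fourier inversion gives the claim.
\end{proof}

\begin{lemma}[Integral differences]\label{lem:integral}
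If $z_i(u)-z_j(u)\in\OO$ for all $i,j,u$, then $\beta=1$.
\end{lemma}

\begin{proof}
For balanced $c$, the number $W_c(u)$ lies in $\OO$, and its residue modulo
$1-\zeta$ does not depend on $c$.  The residue is nonzero because some
colouring is bent.  Thus $W_c(u)$ has norm at least $1$ in absolute value.
By~\eqref{eq:galois} and the arithmetic--geometric mean inequality, the mean
of $|W_{\lambda c}(\lambda u)|^2$ over $\lambda\ne0$ is at least $1$, with
equality only if every term is $1$.  By~\eqref{eq:parseval}, these means sum
to $p^n$ as $u$ varies.  So equality holds for every $u$.
\end{proof}

\section{Balanced-fusion lemmas}

The three lemmas in this section do not involve the space $V$.

\begin{lemma}[Zero-sum fusion]\label{lem:lym}
Let $y_i$, $i\in I$, be nonzero complex numbers.  The probability that
$\sum_{i:c_i=a}y_i=0$ for every $a\in\F_p$ is at most $\tau$.
\end{lemma}

\begin{proof}
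After applying a generic real-linear functional, we may assume that the $y_i$
are real.  Put $b_j=\binom{kj}{j}$ for a fixed $k\ge2$.  We claim that any
$km$ labels contain at most $b_1b_{m-1}$ zero-sum sets of size $m$.

Suppose that $a$ of these labels are positive.  Order the positive labels and
the negative labels at random.  Let $S_j$ consist of the first $j$ positive
and the first $m-j$ negative labels, for each $j$ for which this makes sense.
The sum over $S_j$ increases strictly with $j$, so it vanishes at most once.
A zero-sum $m$-set has $j$ positive members for some $0<j<m$, and it equals
$S_j$ with probability $1/\bigl(\binom aj\binom{km-a}{m-j}\bigr)$.  The number
of such sets is therefore at most
\[
  \max_{0<j<m}\binom aj\binom{km-a}{m-j}\le\max_{0<j<m}b_jb_{m-j}.
\]
Here we used that the product is largest at $a=kj$, as one sees by comparing
consecutive values of $a$.  Every factor in
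\[
  \frac{b_j}{b_{j-1}}=k\prod_{i=1}^{k-1}\frac{kj-i}{(k-1)j-i+1}
\]
is nondecreasing in $j$.  Hence $(b_j)$ is log-convex and
$b_jb_{m-j}\le b_1b_{m-1}$, which proves the claim.

Choosing the colour classes one at a time, we find at most
\[
  \prod_{k=2}^pk\binom{k(m-1)}{m-1}
  =\frac{p!\,(K-p)!}{(m-1)!^{\,p}}=\tau\,\frac{K!}{m!^{\,p}}
\]
balanced colourings with the stated property.
\end{proof}

Given $X\subset I$, call a block of labels \emph{mixed} if it meets both $X$
and $I\setminus X$.

\begin{lemma}[Mixed blocks]\label{lem:mixed}
Split $I$ uniformly at random into $m$ blocks of size $p$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
  \item If $p=2$ and $0<|X|<K$, then some block is mixed with probability at
        least $2\kappa$.
  \item If $p$ is odd and $2\le|X|\le K-2$, then at least two blocks are mixed
        with probability at least $p\kappa$.
\end{enumerate}
\end{lemma}

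\begin{proof}
We must bound the failure probability by $1-p\kappa=(p-1)/(K-1)$.  By taking
complements, assume that $|X|=jp+r\le K/2$ with $0\le r<p$.  Regard the blocks
as the rows of a fixed $m\times p$ array, and $X$ as random.

In (a), failure requires $r=0$, and then has probability
\[
  \binom mj\Big/\binom{2m}{2j}=\prod_{i=1}^j\frac{2i-1}{K-2i+1}\le\frac1{K-1}.
\]

In (b) with $j=0$, failure puts all of $X$ in one row, which has probability
at most $(p-1)/(K-1)$.  Now let $j\ge1$.  Choosing $X$ column by column gives
\[
  \binom K{jp+r}\ge\binom pr\binom m{j+1}^r\binom mj^{p-r}.
\]
If $r=0$, there are $\binom mj$ failing sets, so the failure probability is at
most $1/m^2$.  If $r>0$, then $m\ge2j+1\ge3$, and so
$\binom m{j+1}\ge\binom m2\ge m$.  There are $\binom mj(m-j)\binom pr$ failing
sets, so the probability is at most $(m-1)/\bigl(m\binom m2\bigr)=2/m^2$.  In
both cases it is at most $2/(3m)<(p-1)/(K-1)$.
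\end{proof}

\begin{lemma}[Circle bound]\label{lem:circle}
Let $p$ be odd, let $Y\in\mathbb C$, and let $y_1,\dots,y_k$ be nonzero
complex numbers.  Assume that $k\ge2$, or that $k=1$ and $|y_1|\ne1$.  For
independent uniform $a_i\in\F_p$,
\[
  \Pr\Bigl[\,\Bigl|Y+\sum_iy_i\zeta^{a_i}\Bigr|=1\Bigr]
  \le\min\{3/p,\,2/3\}.
\]
\end{lemma}

\begin{proof}
Put $Y'=Y+\sum_{i\ge2}y_i\zeta^{a_i}$.  If $Y'\ne0$, at most two values of
$a_1$ succeed, because distinct circles share at most two points.  If $k=1$
and $Y'=0$, none succeeds.  If $k\ge2$, then $\Pr[Y'=0]\le1/p$.  This leaves
only $p=3$ and $k\ge2$, where by conditioning we may take $k=2$.

Suppose that at least seven of the nine pairs $(a_1,a_2)$ succeed.  Then a
whole row and a whole column succeed.  After shifting $a_1$ and $a_2$, this
gives $y_1=y_2=-Y$ and $|Y|=1$.  But $|1-\zeta^{a_1}-\zeta^{a_2}|\ge2$ for the
four pairs with $a_1a_2\ne0$, a contradiction.
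\end{proof}

\section{Clean sets of cells}

In this section $p$ is odd.

\begin{definition}
A set $T\subseteq I$ is \emph{clean} if for each $u\in V$ there is a number
$v$ such that $z_i(u)=v$ for all $i\in T$ with at most one exception, and
$|z_i(u)-v|=1$ at the exception.
\end{definition}

A large clean set constrains every bent colouring.

\begin{proposition}[Common relation]\label{prop:relation}
Let $T$ be clean, with $|T|>\min\{p-1,9\}\,m$.  Then there are $u\ne0$,
$i\in T$, and $\xi$ of modulus $1$ such that $W_c(u)=\xi\zeta^{c_i}$ for every
bent colouring $c$.
\end{proposition}

\begin{proof}
Since $|T|\ge3$, the value $v$ in the definition is unique.  Let $B_i$ be the
set of $u$ at which $i\in T$ is the exception, and put $\xi(u)=z_i(u)-v$ there.
The sets $B_i$ are disjoint, and
\[
  z_i-z_j=\xi\,(\1_{B_i}-\1_{B_j})\qquad(i,j\in T).
\]
Pair this function with $z_i-z_k$, for distinct $i,j,k\in T$.
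By~\eqref{eq:parseval}, we obtain $|B_i|=|A_i|>0$.  Pairing it with $W_c$
instead shows that
\[
  \Sigma_c=\sum_{u\in B_i}W_c(u)\overline{\xi(u)}-|A_i|\zeta^{c_i}
\]
does not depend on $i\in T$.  By~\eqref{eq:galois}, we have $\lambda B_i=B_i$
and $\Sigma_{\lambda c}=\sigma_\lambda(\Sigma_c)$ for $\lambda\ne0$.

Let $c$ be bent, put $S=c(T)$, and suppose that $\Sigma_c\ne0$.  For
$\lambda\ne0$ and $i\in T$, the triangle inequality gives
\[
  \bigl|\Sigma_{\lambda c}+|A_i|\zeta^{\lambda c_i}\bigr|\le|B_i|=|A_i|.
\]
Hence each $\zeta^{\lambda a}$, $a\in S$, makes an acute angle with
$-\Sigma_{\lambda c}$.  In particular $S\ne\F_p$.  Moreover,
$2\cos\vartheta-\cos2\vartheta\ge1$ for $|\vartheta|\le\pi/2$.  Summing over
these angles gives
\[
  |S|\le2|\widehat S(\lambda)|+|\widehat S(2\lambda)|,
  \qquad\text{where}\quad
  \widehat S(\lambda)=\sum_{a\in S}\zeta^{\lambda a}.
\]
The mean of $|\widehat S(\lambda)|^2$ over $\lambda\ne0$ is
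$|S|(p-|S|)/(p-1)\le|S|$.  Thus $|S|\le3|S|^{1/2}$, and altogether
$|S|\le\min\{p-1,9\}$.  This contradicts $|S|\ge|T|/m$.

Therefore $\Sigma_c=0$.  Equality then holds in the triangle inequality, so
$W_c(u)=\xi(u)\zeta^{c_i}$ on all of $B_i$.  It remains to choose $i$ with
$0\notin B_i$ and any $u\in B_i$.
\end{proof}

To find clean sets, we need some anticoncentration estimates.  Let $\E'$
denote expectation for independent uniform colours.  If $G\ge0$ depends on the
colours of only $k$ labels, then
\begin{equation}\label{eq:compare}
  \E\,G\le e^{k^2/K}\,\E'G.
\end{equation}
Indeed, a given colouring of those labels has probability at most
$p^{-k}\prod_{j<k}(1-j/K)^{-1}$, and the logarithm of the product is at most
$-K\int_0^{k/K}\log(1-x)\,dx\le k^2/K$.

For a finitely supported random variable $X$ in a discrete abelian group, let
$\rho(X)=\max_w\Pr[X=w]$, and let $X^{*j}$ be a sum of $j$ independent copies
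of $X$.  Adding an independent variable never increases $\rho$.  If $\phi$ is
the characteristic function of $X$ on the compact dual group, then
$\rho(X)\le\int|\phi|$ and $\int|\phi|^{2j}\le\rho(X^{*j})$, by Fourier
inversion and Plancherel.  For independent variables, H\"older's inequality
therefore gives
\begin{equation}\label{eq:holder}
  \rho(X_1+\dots+X_{2j})\le\max_b\rho(X_b^{*j}).
\end{equation}

Let $\rho_j=\rho(\zeta^{a_1}+\dots+\zeta^{a_j})$ for independent uniform
$a_i$.  The sum determines how often each colour occurs, so $\rho_j$ is a
largest multinomial probability.  Hence, using Stirling's bounds,
\[
  \rho_j\le\frac{j!}{p^j},
  \qquad
  \rho_{sp}=\frac{(sp)!}{s!^{\,p}p^{sp}}
  \le\frac{e\sqrt{sp}}{(2\pi s)^{p/2}}\le s^{-p/3}\quad(s\ge1).
\]
Under the hypotheses of Lemma~\ref{lem:circle}, that lemma
and~\eqref{eq:holder} give
\begin{equation}\label{eq:f}
  \Pr\Bigl[Y+\sum_{i=1}^ky_i\zeta^{a_i}\in\Omega\Bigr]
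  \le f(k):=\min\{2/3,\ 3/p,\ 2p\rho_{\lfloor k/2\rfloor}\}.
\end{equation}
The function $f$ is nonincreasing.

\begin{lemma}[Exponential decay]\label{lem:decay}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
  \item If $1\le k\le p/3$, then $f(k)\le(3k/p)^{k/5}$.
  \item For each $C\ge1$ there is $\gamma<1$, independent of $p$, such that
        $f(k)\le\gamma^k$ for $1\le k\le Cp$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), use $f(k)\le3/p$ for $k\le5$.  For $k\ge6$, put $j=\lfloor k/2\rfloor$.
Then $f(k)\le2(j/p)^{j-1}\le(k/p)^{j-1}$ and $j-1\ge k/5$.  In (b), use
$f(k)\le2/3$ when $p<12$.  Otherwise put
$k'=\min\{k,\lfloor p/6\rfloor\}\ge k/(12C)$.  Part (a) gives
$f(k)\le f(k')\le2^{-k'/5}$.
\end{proof}

\begin{lemma}[Few exceptional labels]\label{lem:few}
There is an absolute constant $C>1$ such that, if $m\ge C^2$ and
$\beta\ge e^{-p}$, then each $z(u)$ is constant outside a set of at most $Cp$
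labels.
\end{lemma}

\begin{proof}
Fix an integer $s\ge e^9$, and put $C=16s$ and $j=4sp$.  If the conclusion
fails at $u$, we can greedily choose $2j$ disjoint pairs of labels on which
$z(u)$ has nonzero differences $d_1,\dots,d_{2j}$.  They involve $Cp$ labels.

Draw a random balanced colouring, and let $a_b,a_b'$ be the colours on pair
$b$.  Swap the colours within each pair independently with probability $1/2$.
The result is again uniform.  Given the first colouring, the largest atom of
the new value of $W_c(u)$ is at most
\[
  G=\int\prod_{b=1}^{2j}
  \frac{\bigl|1+\theta\bigl(d_b(\zeta^{a_b'}-\zeta^{a_b})\bigr)\bigr|}2\,d\theta,
\]
where $\theta$ runs over the dual of the additive group $\Q(\zeta)$.  Thus
$\beta\le2p\,\E\,G$.  For independent colours, factor $b$ has mean square
$(1+|\phi_b(\theta)|^2)/2$, where $\phi_b$ is the characteristic function of
$d_b\zeta^{a_b}$.  The inequalities of Cauchy--Schwarz, H\"older, and
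Hoeffding give
\begin{align*}
  \E'G&\le\max_b\int\Bigl(\frac{1+|\phi_b|^2}2\Bigr)^j
  \le2^{-j}\sum_{l=0}^j\binom jl\rho_l\\
  &\le e^{-j/8}+\rho_{sp}\le2e^{-3p}.
\end{align*}
The factor in~\eqref{eq:compare} is $e^{C^2p/m}\le e^p$.  Hence
$\beta\le4pe^{-2p}<e^{-p}$, a contradiction.
\end{proof}

\begin{lemma}[Pruning]\label{lem:prune}
Let $R\subseteq I$, let $M,N>0$ with $M+N\le|R|$, and let $0<\gamma<1$.
Suppose that each $z(u)$ is constant on all but at most $M$ labels of $R$, and
that $f(k)\le\gamma^k$ for $1\le k\le M$.  If
\[
  \beta>\gamma^N\exp\bigl((K-|R|+M+N)^2/K\bigr),
\]
then $R$ contains a clean set of more than $|R|-N$ labels.
\end{lemma}

\begin{proof}
Suppose not, and put $T_0=R$.  As long as $|R\setminus T_{s-1}|<N$, choose
$u_s$ at which $T_{s-1}$ fails to be clean.  Let $v_s$ be a value taken by
$z(u_s)$ on all but at most $M$ labels of $R$, and put
\[
  T_s=\{i\in T_{s-1}:z_i(u_s)=v_s\},\qquad k_s=|T_{s-1}\setminus T_s|.
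\]
Then $1\le k_s\le M$, and the numbers $z_i(u_s)-v_s$ for
$i\in T_{s-1}\setminus T_s$ satisfy the hypotheses of Lemma~\ref{lem:circle}.
When the process stops, $N\le\sum_sk_s<M+N$.

Every bent colouring satisfies
\[
  \sum_{i\in I\setminus T_s}(z_i(u_s)-v_s)\zeta^{c_i}\in\Omega
  \qquad\text{for all }s.
\]
For independent colours, event $s$ has probability at most $\gamma^{k_s}$
given the colours outside $T_{s-1}$, by~\eqref{eq:f}.  Those colours determine
the earlier events.  So all the events hold with probability at most
$\gamma^N$.  They involve at most $K-|R|+M+N$ labels, and~\eqref{eq:compare}
now contradicts the assumption on $\beta$.
\end{proof}

\begin{proposition}[Existence of a clean set]\label{prop:clean}
If $K$ exceeds a suitable absolute constant and $\beta\ge e^{-p}$, then there
is a clean set of more than $\min\{p-1,9\}\,m$ labels.
\end{proposition}

\begin{proof}
Take $C$ from Lemma~\ref{lem:few} and $\gamma$ from Lemma~\ref{lem:decay}(b).
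Choose $C'$ with $\gamma^{C'}<e^{-2}$, and put $m_0=\max\{(C+C')^2,10C'\}$.
If $m\ge m_0$, Lemma~\ref{lem:prune} applies with $R=I$, $M=Cp$, and $N=C'p$.
It gives a clean set of more than $9K/10\ge\min\{p-1,9\}\,m$ labels.

Now let $m<m_0$, so that $p$ may be assumed large.  Choose in turn
$\eta\in(0,1/6)$, an integer $r\ge2$, and $\delta\in(0,1/(2r))$ with
\begin{equation}\label{eq:constants}
  \max\bigl\{4\eta^{1/6},\ 4r^{-\eta},\ (3\delta)^{1/(10r)}\bigr\}<e^{-m_0-2}.
\end{equation}
For $U\subseteq V$, divide $I$ into \emph{parts} according to the vector
$v_i=(z_i(u))_{u\in U}$.  Start with $U=\varnothing$.  Suppose that there are
a part $R$ with $|R|\ge p/r$ and a frequency $u$ such that every level set of
$z(u)$ misses more than $\delta p$ labels of $R$.  Then add $u$ to $U$, and
repeat.  Each step separates more than $\delta p^2/r$ ordered pairs of labels,
so the process stops with $|U|\le m_0^2r/\delta$.

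If a part $R$ with $|R|\ge p/r$ remains, apply Lemma~\ref{lem:prune} with
$M=\delta p$, $N=p/(2r)$, and $\gamma=(3\delta)^{1/5}$.  Its hypotheses follow
from Lemma~\ref{lem:decay}(a) and from $\gamma^Ne^K<e^{-2p}$.  We obtain a
clean set of more than $p/(2r)>9m$ labels.

It remains to exclude the case in which all parts have fewer than $p/r$
labels.  Put $j=\lfloor p/(2r)\rfloor$.  Since $K\ge2p$, we can greedily
choose $2j$ disjoint $r$-sets $B\subset I$, each meeting $r$ different parts.
Let $\sigma$ generate the Galois group of $\Q(\zeta)$, and define a
$\Q$-linear map on $\Q(\zeta)^U\otimes_\Q\Q(\zeta)$ by
\[
  \Phi(v\otimes\alpha)=\bigl(\sigma^l(\alpha)\,v\bigr)_{0\le l<r}.
\]
The $r|U|$ coordinates of $\sum_i\Phi(v_i\otimes\zeta^{c_i})$ have the form
$W_{\lambda c}(u)$, so they lie in $\Omega$ when $c$ is bent.
By~\eqref{eq:compare} and~\eqref{eq:holder},
\begin{equation}\label{eq:blocks}
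  \beta\le e^K(2p)^{r|U|}\max_B\rho(X_B^{*j}),
  \qquad
  X_B=\sum_{i\in B}\Phi(v_i\otimes\zeta^{a_i}),
\end{equation}
where the $a_i$ are independent and uniform.

Fix $B$, and let $H$ be the $\Q$-span of the $v_i$, $i\in B$.  We claim that
$\Phi$ is injective on $H\otimes\Q(\zeta)$.  A nonzero element can be written
as $\sum_{k=1}^dw_k\otimes\alpha_k$ with $1\le d\le r$, nonzero $w_k$, and
$\Q$-independent $\alpha_k$.  The vectors $(\sigma^l\alpha_k)_{k}$, $l\ge0$,
span $\Q(\zeta)^d$, since the discriminant of a basis is nonzero.  Once one of
them depends on its predecessors, applying $\sigma$ shows that all later ones
lie in the same span.  So the first $d$ are independent (compare~\cite{ALR}),
and the claim follows.

To sample $X_B^{*j}$, throw $rj$ balls independently into $p$ bins, with $j$
balls of weight $v_i$ for each $i\in B$.  If $Y_a$ is the total weight in bin
$a$, the outcome is $\Phi(\sum_aY_a\otimes\zeta^a)$.  By the claim, and since
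$\sum_aY_a$ is fixed, the outcome determines every $Y_a$.

We count the placements with prescribed totals.  Choose the set of occupied
bins, of size $k$ say, in at most $2^p$ ways.  Choose a set of $k$ marked
balls, which will lie in distinct bins, in at most $2^p$ ways.  Place the
unmarked balls in $k^{rj-k}$ ways.  The weight of the marked ball in each
occupied bin is now forced.  As the $v_i$, $i\in B$, are distinct, at most
$j^k$ choices remain.  For large $p$ we have $p/3\le rj\le p/2$.  Treating
$k\le\eta p$ and $k>\eta p$ separately gives
\[
  \rho(X_B^{*j})
  \le4^p\max_{1\le k\le rj}\Bigl(\frac kp\Bigr)^{rj-k}\Bigl(\frac jp\Bigr)^k
  \le4^p\max\{\eta^{p/6},r^{-\eta p}\}.
\]
By~\eqref{eq:constants} and~\eqref{eq:blocks},
$\beta\le(2p)^{r|U|}e^{-2p}$.  Since $r|U|$ is bounded, this is less than
$e^{-p}$ for large $p$, a contradiction.
\end{proof}

\section{Thresholds for the fine PDF and prime-power depth}

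\begin{theorem}[Fine PDF theorem for all parameters]\label{thm:gap}
Suppose that
\[
  \beta>
  \begin{cases}
    1-\kappa,&p\le3,\\
    1-p\kappa/3,&p\ge5.
  \end{cases}
\]
Then $\beta=1$, and $KD_h=p^n$ for every $h\ne0$.  In particular, this holds
whenever $\beta\ge5/6$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mean}, it suffices to bound $\beta$ when $\beta<1$.  Split
$I$ at random into blocks $R_1,\dots,R_m$ of size $p$.  Independently and
uniformly, choose bijections $b_j:R_j\to\F_p$ and elements $\mu_j\in\F_p^*$
and $a_j\in\F_p$.  The colouring given by $c=\mu_jb_j+a_j$ on $R_j$ is uniform
among the balanced ones.

Let $p=2$.  By Lemma~\ref{lem:integral}, some $z(u)$ is not constant modulo
$\Z$.  Let $X$ be the set of labels in one of its congruence classes.  Swapping
the colours in a mixed block $\{i,j\}$ changes $W_c(u)$ by
$\pm2(z_i(u)-z_j(u))\notin2\Z$.  So at most one of the two colourings is bent,
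and Lemma~\ref{lem:mixed}(a) gives $1-\beta\ge\kappa$.

Let $p$ be odd, and choose $u$ for which $|W_c(u)|$ depends on the balanced
colouring $c$.  Then $z(u)$ is not constant on any $K-1$ labels.  Let $X$ be a
level set of $z(u)$ with at least two elements, or any pair of labels if there
is none.  Then $2\le|X|\le K-2$, and $z(u)$ is nonconstant on every mixed
block.  Condition on the blocks and the $b_j$, and suppose that $R_1$ and $R_2$
are mixed.  We have
\[
  W_{\lambda c}(u)=\sum_jP_j(\lambda\mu_j)\zeta^{\lambda a_j},
  \qquad
  P_j(\lambda)=\sum_{i\in R_j}z_i(u)\zeta^{\lambda b_j(i)}.
\]
Let $\Lambda_j\subseteq\F_p^*$ be the support of $P_j$ on $\F_p^*$, so that
$\Lambda_1$ and $\Lambda_2$ are nonempty.  Call $(\mu_j)$ \emph{exact} if each
$\lambda\ne0$ lies in exactly one of the sets $\mu_j^{-1}\Lambda_j$.

If no choice is exact, then for every choice some $W_{\lambda c}(u)$ has
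either no nonzero term or at least two.  By Lemma~\ref{lem:circle}, $c$ is bent
with conditional probability at most $2/3$.

If some choice is exact, then $\sum_j|\Lambda_j|=p-1$.  An inexact choice
therefore leaves some $\lambda$ uncovered, and then $W_{\lambda c}(u)=0$.  Also,
$\Lambda_1$ is a nonempty proper subset of $\F_p^*$, so its stabilizer is a
proper subgroup.  Given the other $\mu_j$, the exact choices of $\mu_1$ lie in
one coset of it.  So $c$ is bent with conditional probability at most $1/2$.

Lemma~\ref{lem:mixed}(b) now gives $1-\beta\ge p\kappa/3$.  The last assertion
of the theorem follows from $p\kappa>1/2$.
\end{proof}

In the next two theorems, $K_0$ is a sufficiently large absolute constant.

\begin{theorem}[Prime-power depth]\label{thm:depth}
Suppose that $p=2$ or $K\ge K_0$.  If $\beta>\tau=m^p/\binom Kp$, then
$K^2\mid p^n$.  Thus $K=p^t$ with $t\le n/2$.
\end{theorem}

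\begin{proof}
For $p=2$ we have $\tau=1-\kappa$, so the partition is bent by
Theorem~\ref{thm:gap}.  The depth of a bent partition in even dimension
divides $p^{n/2}$ by~\cite[Corollary~4.4]{Wu}.

Let $p$ be odd.  By~\eqref{eq:sizes} and Propositions~\ref{prop:clean}
and~\ref{prop:relation}, there are $u\ne0$, $i$, and $\xi$ with $|\xi|=1$ such
that $W_c(u)=\xi\zeta^{c_i}$ for every bent colouring $c$.  Put
\[
  y_j=z_j(u)+\frac\xi K-\xi\delta_{ij}\qquad(j\in I).
\]
For bent $c$, we have $\sum_jy_j\zeta^{\lambda c_j}=0$ for all
$\lambda\in\F_p$.  For $\lambda\ne0$ this holds because $\lambda c$ is bent,
and for $\lambda=0$ because $u\ne0$.  By Fourier inversion, $y$ sums to zero
on every colour class of $c$.

Since $\beta>\tau$, Lemma~\ref{lem:lym} shows that some $y_j$ vanishes.  The
algebraic integer $|g^nz_j(u)|^2$ is then equal to $p^n/K^2$ or to
$p^n(K-1)^2/K^2$.  In either case $K^2\mid p^n$.
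\end{proof}

\begin{theorem}[Fine PDF theorem for $p\ge5$]\label{thm:large}
Suppose that $p\ge5$ and $K\ge K_0$.  If $\beta>\kappa$, then $\beta=1$, and
$KD_h=p^n$ for every $h\ne0$.
\end{theorem}

\begin{proof}
Suppose that there is a sequence of partitions with $p\ge5$, $K\to\infty$, and
$\kappa<\beta<1$.  All assertions below concern sufficiently late terms.  If
$m$ were bounded along a subsequence, we would have $1<m<p$ and,
by~\eqref{eq:sizes}, $\tau<\kappa$.  This contradicts
Theorem~\ref{thm:depth}.  Hence $m\to\infty$.

By Lemmas~\ref{lem:integral} and~\ref{lem:few}, there are $u$ and an entry $v$
of $z(u)$ such that $y_i=z_i(u)-v$ has support $J$ of size $k\le Cp$, and
\[
  J_0=\{i\in J:y_i\notin\OO\}\ne\varnothing.
\]
Call a colouring of $J$ \emph{admissible} if
$\sum_{i\in J}y_i\zeta^{\lambda c_i}\in\Omega$ for all $\lambda\ne0$.  Bent
colourings restrict to admissible ones.  We shall find two labels that share a
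colour in every admissible colouring.  This gives the contradiction
$\beta\le\kappa$.

Put $\xi=\sum_iy_i$.  By Fourier inversion, the class sums
$Y_a=\sum_{i\in J:c_i=a}y_i$ of an admissible colouring satisfy
\begin{equation}\label{eq:auto}
  \sum_aY_{a+d}\overline{Y_a}=\delta_{d,0}+\frac{|\xi|^2-1}p
  \qquad(d\in\F_p).
\end{equation}
After passing to a subsequence, either $p\to\infty$ or $p$ is fixed.

\smallskip
\emph{Case 1: $p\to\infty$.}
By Lemma~\ref{lem:decay}(b), $e^{k^2/K}\le e^{Ck/m}\le f(k)^{-1/4}$.  If
$k\ge6$, then~\eqref{eq:compare} and~\eqref{eq:f} give
\[
  \beta\le f(k)^{3/4}\le f(6)^{3/4}\le(12/p^2)^{3/4}<\kappa.
\]
So $k\le5$.  For large $p$, a set of between two and five residues misses some
nonzero difference and has another exactly once.  For the latter, dilate the
set into $(-p/4,p/4)$ by Dirichlet's approximation theorem, and take its
extreme elements.  By~\eqref{eq:auto}, an admissible colouring therefore has
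exactly one nonzero class sum.  Hence $\xi\in\Omega$, and at most one label of
$J$ is alone in its colour.

If $k\ge4$, an admissible colouring uses at most $k-2$ colours, and so
$\beta=O(p^{-2})<\kappa$.  If $k=1$, then $J_0$ is empty.  If $k=2$, the two
labels always share a colour.  If $k=3$, a nonconstant admissible colouring
gives one colour to a pair with sum zero.  There is at most one such pair,
since otherwise $y_i=\pm\xi\in\OO$ on $J$.  So again some fixed pair always
shares a colour.

\smallskip
\emph{Case 2: $p$ is fixed.}
Now $k$ is bounded and $\kappa\to1/p$.  By~\eqref{eq:compare}, there are at
least $p^{k-1}$ admissible colourings.

We claim that two of them cannot differ only at one label $i\in J_0$.  Suppose
that they do, with colours $a\ne a'$ at $i$.  For each $\lambda\ne0$, the
number $y_i(\zeta^{\lambda a}-\zeta^{\lambda a'})$ is a difference of two
elements of $\Omega$.  It is not divisible by $1-\zeta$, as $y_i\notin\OO$.
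So it has the form $\pm\zeta^b(1+\zeta^d)$.  As $\lambda$ varies, these
numbers are associates with $(p-1)/2\ge2$ distinct moduli.  Since $1+\zeta^d$
is a unit exactly when $d\ne0$, the value $d=0$ never occurs.  Hence the two
sequences
\[
  |y_i|^2\,|1-\zeta^d|^2
  \quad\text{and}\quad
  |1+\zeta^d|^2
  \qquad\bigl(1\le d\le(p-1)/2\bigr)
\]
are rearrangements of each other.  Their sums give $|y_i|^2=1-2/p$, and their
products give $|y_i|^{p-1}=1/p$.  But $(1-2/p)^{(p-1)/2}>1/p$ for $p\ge5$, by
Bernoulli's inequality.  This proves the claim.

It follows that, for $i\in J_0$, each colouring of $J\setminus\{i\}$ has
exactly one admissible extension.  Doubling all colours preserves
admissibility, so the zero colouring is admissible.  Thus $\xi\in\Omega$,
which forces $|J_0|\ge2$, and the right side of~\eqref{eq:auto} is
$\delta_{d,0}$.  For $p\ge5$, a set of two or three residues has a nonzero
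difference that occurs exactly once.  Consequently no admissible colouring has
exactly two or three nonzero class sums.

Take distinct $i,j\in J_0$.  Colour $j$ by $1$ and $J\setminus\{i,j\}$ by $0$,
and extend admissibly to $i$.  The claim excludes $c_i=0$, and the last
observation excludes $c_i\notin\{0,1\}$.  So $c_i=1$, and the same observation
gives $y_i+y_j\in\{0,\xi\}\subset\OO$.  If $|J_0|\ge3$, three such relations
give $2y_i\in\OO$.  Together with $p^ny_i\in\OO$, this contradicts $i\in J_0$.
Hence $J_0=\{i,j\}$.

Finally, suppose that an admissible colouring has $c_i\ne c_j$.  The class
sums at these two colours lie outside $\OO$, so they are nonzero.  The others
lie in $\OO$.  Applying each $\sigma_\lambda$ to $\sum_aY_a\overline{Y_a}=1$
shows that all their conjugates have modulus less than $1$, so they vanish.
This leaves exactly two nonzero class sums, which is impossible.  Thus
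$c_i=c_j$ in every admissible colouring.
\end{proof}

\section{Sharpness and limits}

Let $q$ be a power of $p$, and put $\psi(a)=\zeta^{\Tr a}$ on $\F_q$, where
$\Tr$ is the absolute trace.  Call a complex function of modulus $1$ bent if
its Fourier transform has constant modulus.  A quotient with zero denominator,
including $0/0$, is read as $\infty$.

\begin{lemma}[Spreads with a moving centre]\label{lem:spread}
Let $Y$ be a finite $\F_p$-space and $P_1,P_2:Y\to\F_q$.  Let $\phi_t$, for
$t\in\F_q\cup\{\infty\}$, be functions of modulus $1$ on $Y$ with
$\sum_{t\in\F_q}\phi_t=0$.  On $Y\times\F_q^2$, put $\phi(y,a,b)=\phi_t(y)$,
where $t=(a-P_1(y))/(b-P_2(y))$ is the \emph{slope}.  Then, for $v,w\in\F_q$,
\[
  \frac1q\sum_{a,b}\phi(y,a,b)\psi(va+wb)
  =\phi_{-w/v}(y)\,\psi\bigl(vP_1(y)+wP_2(y)\bigr).
\]
Hence $\phi$ is bent exactly when all these functions of $y$ are bent.
\end{lemma}

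\begin{proof}
For fixed $y$, the function $\phi$ is the combination, with coefficients
$\phi_t(y)$, of the indicators of the $q+1$ lines through $(P_1(y),P_2(y))$.
The condition on the sum gives the correct value at the centre.  Now sum the
character over each line.
\end{proof}

For $Y=0$, this recovers the classical spread partition of $\F_q^2$, with
label $a/b$ for $b\ne0$ and label $0$ for $b=0$.  It is a bent partition of
depth $q$, with one cell of size $2q-1$ and the others of size $q-1$.

\begin{proposition}[Spread examples]\label{prop:spread}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
  \item For every $p$ and every $m\ge2$, some partition into $K=pm$ cells has
        $\beta\ge\tau$ and violates~\eqref{eq:pdf}.
  \item If $K\ge p^2$ is a power of $p$, some partition into $K$ cells has
        $\beta\ge\kappa$ and violates~\eqref{eq:pdf}.
\end{enumerate}
\end{proposition}

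\begin{proof}
Since $\sum_hD_h=\sum_i|A_i|^2$, identity~\eqref{eq:pdf} implies
\begin{equation}\label{eq:moment}
  \sum_i|A_i|^2=p^n+p^n(p^n-1)/K.
\end{equation}
For (a), take the spread partition with $q$ large.  Keep $K-p$ of its cells,
and merge the rest into $p$ large cells, each made of $q/p-m+1$ old ones.  A
balanced colouring that gives the large cells distinct colours is balanced on
the old cells, and so is bent.  Hence $\beta\ge\tau$.  As $q\to\infty$, the
two sides of~\eqref{eq:moment} are asymptotic to $q^4/p$ and $q^4/K$.

For (b), take $q=K$ and move one point between two cells of size $K-1$.
Colourings that agree on these two cells remain bent, while the left side
of~\eqref{eq:moment} increases by $2$.
\end{proof}

\begin{corollary}[Extremal number of bent coarsenings]
Suppose that $K=pm$ is not a power of $p$, and that $p=2$ or $K\ge K_0$.  Over
all $n$, the largest number of bent balanced coarsenings of a partition of
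$\F_p^n$ into $K$ nonempty cells is exactly
\[
  \frac{p!\,(K-p)!}{(m-1)!^{\,p}}.
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:depth} with Proposition~\ref{prop:spread}(a).
\end{proof}

Part (a) also shows that Theorem~\ref{thm:gap} is sharp for $p=2$, and part
(b) shows that Theorem~\ref{thm:large} is sharp.  The ternary threshold needs
a different example.

\begin{proposition}[Ternary example]\label{prop:ternary}
Let $p=3$, and let $K\ge9$ be a power of $3$.  Some partition into $K$ cells
has $\beta=1-\kappa$ and violates~\eqref{eq:pdf}.
\end{proposition}

\begin{proof}
We first construct a linear family of quadratic forms with prescribed
degenerate members.  Identify $\F_K^3$ additively with $E=\F_{K^3}$.  By
interpolation, every odd function $s:E\to\F_3$ has the form
$s(\nu)=\Tr\sum_{j=0}^d\alpha_j\nu^{2j+1}$, with $\alpha_j\in E$ and $d\ge1$.
For $x_0\in\F_3$ and $x_j,x_j'\in E$ $(1\le j\le d)$, put
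\[
  Q_\nu=\Tr\Bigl(\sum_{j=1}^dx_j'(\nu x_j-\nu^3x_{j-1})
        +\nu x_0\sum_{j=0}^d\alpha_jx_j\Bigr).
\]
This quadratic form depends $\F_3$-linearly on $\nu$.  For $\nu\ne0$, use
$e_j=\nu x_j-\nu^3x_{j-1}$ as new variables.  Then $x_j-\nu^{2j}x_0$ is
$E$-linear in $e_1,\dots,e_d$.  After shifting each $x_j'$ by a multiple of
$x_0$, we obtain
\[
  Q_\nu=\Tr\sum_{j=1}^dx_j'e_j+s(\nu)x_0^2.
\]

Let $S=\{(v,w,0):v\ne0,\ -w/v\in\{0,1\}\}$, and note that $S=-S$.  Choose one
odd function with zero set $S\cup\{0\}$ and another with zero set $\{0\}$.
Let $R_\nu$ be the orthogonal sum of the two resulting forms.  Its domain $X$
has even dimension, and $|X|\ge K^2$.  Let $\ell$ be the coordinate $x_0$ of
the first summand.  Then $R_\nu$ is nondegenerate for $\nu\notin S\cup\{0\}$.
For $\nu\in S$ it is degenerate, while both forms $R_\nu\pm\ell^2$ are
nondegenerate.  By linearity, there are $H_1,H_2,H_3:X\to\F_K$ with
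\[
  R_{(v,w,v')}=\Tr(vH_1+wH_2+v'H_3).
\]

Merging the cells of a spread partition in equal groups gives a bent partition
$L_0:X\to\F_K$.  For $y=(x,a,b)\in Y=X\times\F_K^2$, define
\[
  (L_1,P_1,P_2)(y)=
  \begin{cases}
    \bigl((a-H_3(x))/b,\ ab+H_1(x),\ H_2(x)\bigr),&b\ne0,\\
    \bigl(L_0(x),\ H_3(x),\ 0\bigr),&b=0.
  \end{cases}
\]
Now define $L:Y\times\F_K^2\to\F_K$, using slopes with respect to $(P_1,P_2)$.
A point over $y$ of slope $\infty$ has label $L_1(y)$.  A point of slope
$t\in\F_K$ has label $t$, except that the labels $0$ and $1$ are exchanged
when $b\ne0$ and $\ell(x)\ne0$.  For balanced $c$, apply
Lemma~\ref{lem:spread} to $\zeta^{c\circ L}$, and consider the resulting
functions on $Y$.

For $v=0$, the function is $\zeta^{c(L_1(y))}\psi(wP_2(y))$.  Apply the lemma
again, over $X$ and with centre $(H_3,0)$.  This yields $\zeta^{c\circ L_0}$
and constant multiples of $\zeta^{R_{(0,w,v')}}$ with $v'\ne0$.  All of these
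are bent.

For $v\ne0$, the function is a constant multiple of $\psi(vab)\zeta^{G_b(x)}$,
where
\[
  G_0=R_{(0,0,v)},\qquad G_b=R_{(v,w,0)}+\epsilon\,\ell^2\quad(b\ne0).
\]
Here $\epsilon=\pm(c_0-c_1)$ if $(v,w,0)\in S$, and $\epsilon=0$ otherwise.  In
the Fourier transform, the sum over $a$ selects one value of $b$.  So the
function is bent exactly when every $G_b$ is nondegenerate.

Thus $c$ is bent exactly when $c_0\ne c_1$, and $\beta=1-\kappa$.  A vanishing
Fourier coefficient of $\zeta^{R_{(1,0,0)}}$ gives a frequency $u$ with
$W_c(u)=0$ for all balanced $c$ with $c_0=c_1$.  There
$\E|W_c(u)|^2=1-\kappa$, so~\eqref{eq:pdf} fails by Lemma~\ref{lem:mean}.
\end{proof}

We have not computed $K_0$, and the proofs give a very large value.  Some
lower bound on $K$ is needed in Theorem~\ref{thm:large}: for $(p,K)=(5,10)$,
Proposition~\ref{prop:spread}(a) gives a partition that
violates~\eqref{eq:pdf} and has $\beta\ge8/63>1/9=\kappa$.  We do not know
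whether Theorem~\ref{thm:depth} holds for the finitely many pairs $(p,K)$ with
$p$ odd and $K<K_0$.  For them, we obtain prime-power depth only under the
hypothesis of Theorem~\ref{thm:gap}.  Finally, sharpness is asserted for given
$p$ and $K$ with $n$ unrestricted.  In a fixed small dimension the thresholds
may be lower.

\section{Conclusion}

The identity $D_h=p^n/K$ and prime-power depth both follow from the bentness
of a proportion of the balanced coarsenings.  Apart from finitely many pairs
$(p,K)$, the critical proportion for the identity at prime-power depth is
$1-\kappa$ for $p\le3$ and $\kappa$ for $p\ge5$, and the largest proportion
possible at any other depth is $\tau$.  The two thresholds coincide for $p=2$.
For large $p$, prime-power depth is forced by an exponentially small
proportion, long before the cells need form a PDF of index $p^n/K$.

\begin{thebibliography}{99}

\bibitem{Survey}
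N.~Anbar, T.~Kalayc\i, and W.~Meidl, \emph{A survey on bent partitions},
Cryptogr. Commun. (2026), doi:10.1007/s12095-026-00903-0.

\bibitem{AM}
N.~Anbar and W.~Meidl, \emph{Bent partitions}, Des. Codes Cryptogr.
\textbf{90} (2022), 1081--1101.

\bibitem{ALR}
D.~Augot, P.~Loidreau, and G.~Robert, \emph{Generalized Gabidulin codes over
fields of any characteristic}, arXiv:1703.09125.

\bibitem{Dillon}
J.~F. Dillon, \emph{Elementary Hadamard difference sets}, Ph.D. thesis,
University of Maryland, 1974.

\bibitem{Erdos}
P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math.
Soc. \textbf{51} (1945), 898--902.

\bibitem{Halasz}
G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial
number theory and probability}, Period. Math. Hungar. \textbf{8} (1977),
197--211.

\bibitem{JK}
T.~Ju\v{s}kevi\v{c}ius and V.~Kurauskas, \emph{On Littlewood--Offord theory
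for arbitrary distributions}, arXiv:1912.08770.

\bibitem{KP}
A.~Kholosha and M.~Pal, \emph{General constructions of normal bent partitions
related to vectorial dual-bent functions}, arXiv:2610.03420.

\bibitem{KSW}
P.~V. Kumar, R.~A. Scholtz, and L.~R. Welch, \emph{Generalized bent functions
and their properties}, J. Combin. Theory Ser. A \textbf{40} (1985), 90--107.

\bibitem{KST}
M.~Kwan, B.~Sudakov, and T.~Tran, \emph{Anticoncentration for subgraph
statistics}, J. Lond. Math. Soc. (2) \textbf{99} (2019), 757--777.

\bibitem{Lubell}
D.~Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory
\textbf{1} (1966), 299.

\bibitem{WWF}
J.~Wang, Y.~Wei, and F.-W. Fu, \emph{Further results on bent partitions},
arXiv:2509.16911.

\bibitem{Plateaued}
J.~Wang, Y.~Wei, F.-W. Fu, J.~Li, and F.~Li, \emph{Constructions and
characterizations of $s$-plateaued partitions}, arXiv:2606.27776.

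\bibitem{WRBP}
J.~Wang, Y.~Wei, F.-W. Fu, J.~Li, and F.~Li, \emph{Characterizations and
MacWilliams-like identities of weakly regular bent partitions},
arXiv:2610.41779.

\bibitem{Wu}
Z.~Wu, \emph{Fine difference structure and prime-power depth of bent
partitions}, arXiv:2608.28133.  All references are to the version dated
28 August 2026.  The record also appears under the title \emph{Bent and
plateaued partitions: difference laws, depth spectra and extension}.

\end{thebibliography}

\end{document}
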